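\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{\bf Breaking the Linear Error Barrier for Private Graph Distances\\ with One Gaussian Release}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fan, Li and Li showed that a graph on $n$ vertices with private edge weights can be replaced by an $(\epsilon,\delta)$-differentially private synthetic graph in which all pairwise shortest path (APSP) distances are correct up to $\tilde O(n^{1/2})$. The earlier proofs of this rate sample a set of hub vertices, run separate mechanisms on the edges and on the hub distances, and compose them.

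\vspace{0.1in}
\noindent We give a shorter proof, with no hubs and no composition theorem. Each vertex gets one shortcut, to a random vertex, and Gaussian noise is added once to the resulting graph. Privacy comes down to the identity $1+n\cdot\frac1n=2$, and accuracy to the birthday estimate $(1-h/n)^h\le e^{-h^2/n}$. The error bound improves by a logarithmic factor.

\vspace{0.1in}
\noindent We also show, independently, that the sampling can be dropped altogether. Noisy edge weights and a noisy distance matrix each have error about $n$, but averaging the second with the help of the first gives error $\tilde O(n^{1/2})$.
\end{abstract}

\section{Introduction}

Differential privacy (DP), introduced by \citet{DMNS06}, asks that the distribution of a published result barely depend on any one person's data. The central question for a given task is how much accuracy this costs. Here the task is to publish the distances in a graph.

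\vspace{0.1in}
\noindent\textbf{Weight private graphs.} In the model of \citet{Sea16}, everyone knows the vertices and edges, and only the weights are secret. A road map with travel times derived from drivers' data is the usual example. One person can change the weight vector by at most $1$ in $\ell_1$ norm. The error of a release is its largest additive error over all pairs of vertices.

\subsection{The Problem, and Previous Results}

\citet{Sea16} noted that perturbing either every edge or every distance gives error $\tilde O(n)$, and asked for a sublinear bound. The main theorem of \citet{FLL22} answers this question: one can publish an $(\epsilon,\delta)$-DP synthetic graph whose distances, with probability $1-4\gamma$, all have error
\begin{equation}\label{eq:target}
O\big(\epsilon^{-1}n^{1/2}\log^2(n/\gamma)\sqrt{\log(1/\delta)}\big).
\end{equation}
\citet{GKMN22} and \citet{CNX22} obtained the rate $\tilde O(n^{1/2})$ independently.

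These three proofs are the closest to ours and the simplest we know. Each samples about $n^{1/2}$ hubs and shows that a long shortest path meets a hub near each of its ends. The edge weights are released by the Laplace mechanism, the hub distances by a second mechanism, and basic composition joins the two. For the hub distances, \citet{FLL22} and \citet{CNX22} invoke the advanced composition theorem. \citet{GKMN22} point out that Gaussian noise would do, and use a sharper mechanism to save a logarithm.

\subsection{Our Results and Techniques}

Take a long shortest path, with first $h$ vertices $A$ and last $h$ vertices $B$. Any one of the $h^2$ distances from $A$ to $B$ can replace the middle of the path. When $h\approx n^{1/2}$, these are a $1/n$ fraction of all pairs. We use this count in two ways.

\vspace{0.1in}
\noindent\textbf{One random partner per vertex.} Among $n$ random pairs, one is likely to lie in $A\times B$, so hubs are unnecessary. Moreover, $n$ distances divided by $n^{1/2}$ are no more sensitive in $\ell_2$ norm than the weights themselves, so one Gaussian release covers both. This proves \eqref{eq:target}, with $\log$ in place of $\log^2$ (Theorem~\ref{thm:main}). It is the simplified proof offered in this paper. Sections~\ref{sec:background} and~\ref{sec:main} contain all of it, including the privacy of Gaussian noise.

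\vspace{0.1in}
\noindent\textbf{No sampling.} If every distance is released with noise of size $n$, the average over $A\times B$ has noise of size only $n/h$. The sets $A$ and $B$ are secret, but the noisy edge weights provide adequate substitutes. This gives a second, slightly longer proof, with $\log^{1/2}$ in place of $\log^2$ (Theorem~\ref{thm:avg}).

\subsection{More Related Work}

\begin{itemize}
\item \textbf{Ideas we reuse.} Covering the two ends of a path by noisy edges and its middle by one noisy distance comes from the three papers above. Shifting the noise upward, so that no path looks too short, comes from \citet{Sea16} and \citet{FLL22}. Lemma~\ref{lem:gauss} is the standard Gaussian mechanism \citep{DKMMN06,DR14}.

\item \textbf{Shortcuts.} Hub sampling is usually attributed to \citet{UY91}. Counting pairs instead of vertices is familiar from the greedy shortcut constructions of \citet{BRR10} and \citet{BBB25}. Those constructions inspect the input. We need pairs chosen without looking at the weights.

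\item \textbf{Better rates.} The exponent $1/2$ is no longer the best known. \citet{TE26} reach $\tilde O(n^{1/3})$, building on work of Fan, Liu and Zou, and reach $\tilde O(n^{1/2})$ with $\delta=0$. Their argument keeps the hubs and adds a recursive mechanism for the hub distances. The known lower bound is $\tilde\Omega(n^{1/4})$ \citep{BDG24}. Our aim is simplicity, and we do not improve these rates.
\end{itemize}

\section{Background}\label{sec:background}

Let $G=(\mathbb V,\mathbb E,w)$ be a connected simple undirected graph with $n\ge2$ vertices and arbitrary weights $w\ge0$. Write $d(u,v)$ for its distances. Throughout, $\epsilon>0$, $0<\delta<1$, $0<\gamma\le1/4$, logarithms are natural, and
\[
L=\log(n/\gamma)>1,\qquad \sigma=\frac{2\sqrt{\epsilon+\log(1/\delta)}}{\epsilon}.
\]

\subsection{Differential Privacy (DP)}

\begin{definition}
Weights $w,\tilde w$ on $\mathbb E$ are \emph{neighbors} if $\|w-\tilde w\|_1\le1$. An algorithm $\mathcal A$ is \emph{$(\epsilon,\delta)$-DP} if $\Pr[\mathcal A(w)\in O]\le e^\epsilon\Pr[\mathcal A(\tilde w)\in O]+\delta$ for all neighbors and all measurable sets $O$.
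\end{definition}

Passing to a neighbor changes the length of each simple path by at most $1$. Hence it changes each distance by at most $1$.

\subsection{Basic Facts on Gaussian Noise}

For $X\sim N(0,\tau^2)$ and $t\ge0$, Markov's inequality applied to $e^{tX/\tau^2}$ gives
\begin{equation}\label{eq:tail}
\Pr[X>t]\le e^{-t^2/(2\tau^2)}.
\end{equation}

\begin{lemma}[Gaussian mechanism]\label{lem:gauss}
Let $f$ be vector valued, with $\|f(w)-f(\tilde w)\|_2^2\le2$ for all neighbors. Let $Z$ have independent $N(0,\sigma^2)$ coordinates. Then $f(w)+Z$ is $(\epsilon,\delta)$-DP, and so is any fixed function of it.
\end{lemma}

\begin{proof}
Put $\Delta=f(w)-f(\tilde w)$ and $r=\|\Delta\|_2/\sigma$. We may assume $r>0$. Note that $r^2\le\epsilon^2/(2\epsilon+2\log(1/\delta))\le\epsilon$. Let $p,\tilde p$ be the output densities for $w,\tilde w$. At the point $f(w)+Z$ we have $\log(p/\tilde p)=r^2/2+\langle Z,\Delta\rangle/\sigma^2$, and the last term is $N(0,r^2)$. By \eqref{eq:tail}, $\log(p/\tilde p)$ exceeds $\epsilon$ with probability at most
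\[
\exp\Big(-\frac{(\epsilon-r^2/2)^2}{2r^2}\Big)\le\exp\Big(\frac\epsilon2-\frac{\epsilon^2}{2r^2}\Big)\le\delta .
\]
At all other points $p\le e^\epsilon\tilde p$. Now integrate over $O$, or over its preimage under the function.
\end{proof}

\section{Private Synthetic Graph Release with Random Partners}\label{sec:main}

\subsection{The Algorithm}

\algbox{\textbf{Algorithm 1.} Let $\mu=2\sigma\sqrt L$.
\begin{enumerate}
\item[1)] Each vertex $a$ independently picks a uniform partner $\pi(a)\in\mathbb V$. Add a \emph{shortcut} $e$ from $a$ to $\pi(a)$, of weight $w(e)=d(a,\pi(a))$. Call the enlarged edge set $\mathbb E'$; loops and parallel edges are allowed. Put $c(e)=1$ on original edges and $c(e)=\sqrt n$ on shortcuts.
\item[2)] Draw independent $Z_e\sim N(0,\sigma^2)$ and publish $G'=(\mathbb V,\mathbb E',w')$, where
\[
w'(e)=\max\{0,\ w(e)+c(e)(\mu+Z_e)\}.
\]
\end{enumerate}}

\subsection{Privacy Analysis}

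\begin{lemma}\label{lem:private}
Algorithm 1 is $(\epsilon,\delta)$-DP.
\end{lemma}

\begin{proof}
Fix $\pi$, and let $f(w)=(w(e)/c(e))_{e\in\mathbb E'}$. Between neighbors, the original edges contribute at most $\|w-\tilde w\|_1^2\le1$ to $\|f(w)-f(\tilde w)\|_2^2$. Each of the $n$ shortcuts contributes at most $1/n$. The total is at most $2$ and $G'$ is a function of $f(w)+Z$, so Lemma~\ref{lem:gauss} applies. Since the law of $\pi$ does not depend on $w$, we may average the DP inequality over $\pi$.
\end{proof}

\subsection{Bound on the Approximation Error}

\begin{theorem}\label{thm:main}
Algorithm 1 runs in polynomial time and publishes an $(\epsilon,\delta)$-DP graph $G'$. With probability at least $1-\gamma$, the distances $\hat d$ of $G'$ satisfy, for all $u,v\in\mathbb V$,
\[
0\le\hat d(u,v)-d(u,v)\le32\,\epsilon^{-1}n^{1/2}\log(n/\gamma)\sqrt{\epsilon+\log(1/\delta)}.
\]
\end{theorem}

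\begin{proof}
The running time is clear and privacy is Lemma~\ref{lem:private}. There are at most $n^2$ edges in $\mathbb E'$, and $\Pr[|Z_e|>\mu]\le2\gamma^2/n^2$ by \eqref{eq:tail}. So, except with probability $2\gamma^2$,
\begin{equation}\label{eq:sandwich}
w(e)\le w'(e)\le w(e)+2\mu\,c(e)\qquad\text{for all }e\in\mathbb E'.
\end{equation}

Let $h=\lceil\sqrt{2nL}\rceil$. Before drawing $\pi$, fix a simple shortest path $P_{u,v}$ in $G$ for each pair. If $P_{u,v}$ has at least $2h$ vertices, the probability that none of its first $h$ vertices has a partner among its last $h$ is
\[
(1-h/n)^h\le e^{-h^2/n}\le\gamma^2/n^2 .
\]
So, except with probability $\gamma^2$, each such path has a shortcut from its first $h$ vertices to its last $h$. The two failure probabilities sum to $3\gamma^2\le\gamma$. Assume neither failure occurs.

By \eqref{eq:sandwich}, each edge of $G'$ weighs at least the distance in $G$ between its ends. The triangle inequality gives $\hat d\ge d$. For the upper bound, follow $P_{u,v}$, taking its shortcut if it has at least $2h$ vertices. This route has $w$-length $d(u,v)$, and uses at most $2h-2$ original edges and at most one shortcut. By \eqref{eq:sandwich},
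\[
\hat d(u,v)-d(u,v)\le2\mu\,(2h-2+\sqrt n)\le8\mu\sqrt{nL}=16\,\sigma\sqrt n\,L.\qedhere
\]
\end{proof}

\noindent\textbf{Comments.} Whenever $\epsilon=O(\log(1/\delta))$, Theorem~\ref{thm:main} gives \eqref{eq:target} with one logarithm fewer. This includes $\epsilon\le2$, $\delta\le1/2$, the range in which the proof of \citet{FLL22} operates: their composition step needs $\epsilon/2<1$, and absorbing their edge noise into \eqref{eq:target} needs $\delta$ bounded away from $1$. The algorithm differs from theirs, but the output has the same form. It is $G$ with at most $n$ added edges, on which any ordinary APSP routine can be run.

The proof does without the Laplace mechanism, both composition theorems and the division of the privacy budget. Their two sampling lemmas and their canonical paths are replaced by the one displayed birthday estimate.

\section{Private Release without Sampling}\label{sec:avg}

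The next algorithm perturbs every edge and every distance, and makes no other random choice. Everything after its first step is deterministic post-processing.

\algbox{\textbf{Algorithm 2.} Let $h=\lceil\sqrt n\rceil$ and $\mu=3\sigma\sqrt L$.
\begin{enumerate}
\item[1)] With independent $N(0,\sigma^2)$ variables $Z_e$ for $e\in\mathbb E$ and $Z_{ab}$ for $(a,b)\in\mathbb V^2$, set
\[
x(e)=\max\{0,\ w(e)+\mu+Z_e\},\qquad y(a,b)=d(a,b)+h\mu+nZ_{ab}.
\]
\item[2)] Let $\rho$ be the distance in $(\mathbb V,\mathbb E,x)$. For $u,s\in\mathbb V$, let $B(u,s)$ consist of the $h$ vertices $a$ with the smallest values of $\rho(u,a)+\rho(a,s)$, breaking ties in a fixed order. Define
\[
F(u,s,t,v)=\frac1{h^2}\sum_{a\in B(u,s)}\ \sum_{b\in B(t,v)}\big(\rho(u,a)+y(a,b)+\rho(b,v)\big).
\]
\item[3)] Publish $(\mathbb V,\mathbb E,x)$ with an added edge of weight $\max\{0,\min_{s,t}F(u,s,t,v)\}$ for each pair $(u,v)$.
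\end{enumerate}}

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:private2}
Algorithm 2 is $(\epsilon,\delta)$-DP.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:gauss} to $f(w)=(w,\,d/n)$. Between neighbors, its squared change is at most $1+n^2\cdot n^{-2}=2$.
\end{proof}

\subsection{Error Bound}

\begin{theorem}\label{thm:avg}
Algorithm 2 runs in polynomial time and publishes an $(\epsilon,\delta)$-DP graph. With probability at least $1-\gamma$, its distances $\hat d$ satisfy, for all $u,v\in\mathbb V$,
\[
0\le\hat d(u,v)-d(u,v)\le72\,\epsilon^{-1}\sqrt{n\log(n/\gamma)\,(\epsilon+\log(1/\delta))}.
\]
\end{theorem}

\begin{proof}
The running time is clear and privacy is Lemma~\ref{lem:private2}. Define $F_0$ like $F$, with $d(a,b)$ in place of $y(a,b)$. The sets $B(\cdot,\cdot)$ depend only on $x$. So, given $x$, each of the $n^4$ values of $F-F_0-h\mu$ is a centered Gaussian with standard deviation $n\sigma/h\le h\sigma$. Apply \eqref{eq:tail} to these values and to the $Z_e$. Except with probability $2n^4\cdot2e^{-9L/2}\le4\gamma^4\le\gamma$, we get
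\[
w\le x\le w+2\mu\qquad\text{and}\qquad F_0\le F\le F_0+2h\mu
\]
everywhere. Assume this. Then $\rho\ge d$, so every term averaged in $F_0(u,s,t,v)$ is at least $d(u,v)$. Thus each published edge weighs at least the true distance between its ends, and $\hat d\ge d$.

Now take a simple shortest path from $u$ to $v$ in $G$. If it has fewer than $2h$ vertices, then $\hat d(u,v)\le\rho(u,v)\le d(u,v)+4h\mu$. Otherwise let $s$ be its $h$-th vertex and $t$ its $h$-th vertex from the end. Each of its first $h$ vertices $a$ satisfies
\[
\rho(u,a)+\rho(a,s)\le d(u,s)+2h\mu .
\]
Hence so does every $a\in B(u,s)$, since these are the $h$ vertices minimizing the left side. Likewise $\rho(t,b)+\rho(b,v)\le d(t,v)+2h\mu$ for every $b\in B(t,v)$. Using $d(a,b)\le\rho(a,s)+d(s,t)+\rho(t,b)$, we obtain
\[
\rho(u,a)+d(a,b)+\rho(b,v)\le d(u,s)+d(s,t)+d(t,v)+4h\mu=d(u,v)+4h\mu .
\]
Averaging over $a$ and $b$ gives $\hat d(u,v)\le F(u,s,t,v)\le d(u,v)+6h\mu$. Finally, $6h\mu\le36\,\sigma\sqrt{nL}$.
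\end{proof}

\noindent\textbf{Comments.} The set $B(u,s)$ need not lie on the true shortest path. The proof uses that path only to certify that $h$ vertices with small detours exist.

\section{Conclusion}

The $\tilde O(n^{1/2})$ theorem of \citet{FLL22} follows from one Gaussian release and one birthday estimate. If averaging is allowed afterwards, even the random shortcuts can go. It would be interesting to find a comparably short proof of the rate $\tilde O(n^{1/3})$, or of $\tilde O(n^{1/2})$ with $\delta=0$.

\begin{thebibliography}{99}

\bibitem[Bals et~al.(2025)]{BBB25}
B.~Bals, J.~Blikstad, G.~Bodwin, D.~Dadush, S.~Forster, and Y.~Nazari.
Greedy algorithms for shortcut sets and hopsets. arXiv:2511.20111, 2025.

\bibitem[Berman et~al.(2010)]{BRR10}
P.~Berman, S.~Raskhodnikova, and G.~Ruan.
Finding sparser directed spanners. In \emph{FSTTCS}, 2010.

\bibitem[Bodwin et~al.(2024)]{BDG24}
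G.~Bodwin, C.~Deng, J.~Gao, G.~Hoppenworth, J.~Upadhyay, and C.~Wang.
The discrepancy of shortest paths. arXiv:2401.15781, 2024.

\bibitem[Chen et~al.(2022)]{CNX22}
J.~Y. Chen, S.~Narayanan, and Y.~Xu.
All-pairs shortest path distances with differential privacy: Improved algorithms for bounded and unbounded weights. arXiv:2204.02335, 2022.

\bibitem[Dwork and Roth(2014)]{DR14}
C.~Dwork and A.~Roth.
The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4), 2014.

\bibitem[Dwork et~al.(2006a)]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[Dwork et~al.(2006b)]{DKMMN06}
C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor.
Our data, ourselves: Privacy via distributed noise generation. In \emph{EUROCRYPT}, 2006.

\bibitem[Fan et~al.(2022)]{FLL22}
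C.~Fan, P.~Li, and X.~Li.
Breaking the linear error barrier in differentially private graph distance release. arXiv:2204.14247, 2022.

\bibitem[Ghazi et~al.(2022)]{GKMN22}
B.~Ghazi, R.~Kumar, P.~Manurangsi, and J.~Nelson.
Differentially private all-pairs shortest path distances: Improved algorithms and lower bounds. arXiv:2203.16476, 2022. Merged with arXiv:2204.02335 in \emph{SODA}, 2023.

\bibitem[Sealfon(2016)]{Sea16}
A.~Sealfon.
Shortest paths and distances with differential privacy. In \emph{PODS}, 2016.

\bibitem[Tofighi Mohammadi and Ebrahimi(2026)]{TE26}
A.~Tofighi Mohammadi and J.~B. Ebrahimi.
Differentially private all-pairs shortest path distances via two-sided recursion and multicommodity flow. arXiv:2612.43221, 2026.

\bibitem[Ullman and Yannakakis(1991)]{UY91}
J.~D. Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms. \emph{SIAM Journal on Computing}, 20(1), 1991.

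\end{thebibliography}

\end{document}
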